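# Quantified Conjunctive Queries on Posets of Bounded Width: Kernels and Tight Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bova, Ganian, and Szeider showed that checking a quantified conjunctive query of size $k$ in a poset of width $w$ is fixed-parameter tractable, with a fourfold exponential dependence on $k$. We prove that the poset can be replaced, in polynomial time and without knowing the query, by a subposet that satisfies the same queries and whose size is bounded in terms of $w$ alone. Inputs of size $n$ can therefore be decided in time $c_w^k+n^{O(1)}$. We also decide them in time $w^{O(k^2)}+n^{O(1)}$. Reductions from Boolean satisfiability problems show that both exponents are tight. Unconditionally, the size of a smallest equivalent poset is not bounded by any primitive recursive function of $w$.

## 1 Introduction

*Motivation.* A *quantified conjunctive query*, or *conjunctive positive sentence*, is a first-order sentence whose only Boolean connective is conjunction. Bova, Ganian, and Szeider [3] studied the model checking problem for these sentences on finite posets. Their main theorem solves it in time $\exp^4_w(O(k))\cdot n^{O(1)}$. Here $w$ is the width of the poset, $k$ is the size of the sentence, $n$ is the size of the input, and $\exp_w^4$ is the fourfold iterate of $x\mapsto w^x$.

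Fixed-parameter tractability has since been established in much greater generality. Gajarský et al. [8] proved it for all of first-order logic on posets of bounded width. This was extended to structures of bounded twin-width given with a decomposition [1], and recently to all monadically dependent classes [5]. These results give no elementary bound in $k$. For full first-order logic no such bound exists even on coloured chains, unless $\mathrm{FPT}=\mathrm{AW}[*]$ [7].

To our knowledge, the bound of [3] is still the best one for conjunctive positive logic. For comparison, whether a $k$-element poset embeds into a poset of width $w$ can be decided in time $w^k n^{O(1)}$ [9]. It is natural to ask whether such a single-exponential bound survives quantifier alternation.

*Contribution.* We show that it does for every fixed width, but not uniformly in the width.

Our main result is that *every poset of width $w$ has a subposet of size bounded by a computable function of $w$ that satisfies exactly the same conjunctive positive sentences, and this subposet can be found in polynomial time* (Theorem 1). Thus the posets of a given width have only finitely many conjunctive positive theories. In the language of [13], they have Q-cores of bounded size. If only sentences of size $k$ are to be preserved, then $w^{O(k)}$ elements suffice. It follows that *model checking takes time*
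$$w^{O(k\cdot\min\{k,N(w)\})}+n^{O(1)}$$
for a computable function $N$ (Corollary 1).

We complement this in three ways.

- *For each fixed $w\ge2$, the problem is equivalent to quantified 3SAT under reductions that are linear in the size of the sentence* (Corollary 2).
- *An algorithm with running time $w^{o(k^2)}n^{O(1)}$ would decide satisfiability of $m$-variable Boolean formulas of logarithmic depth in time $2^{o(m)}$.* This holds for every regular growth rate of $w$ as a function of $k$, down to the inverse Ackermann function (Corollary 3).
- *The function $N$ cannot be chosen primitive recursive* (Corollary 4). This needs no complexity assumption.

We do not assume the Exponential Time Hypothesis, whose failure has recently been announced (see [4]). Under the Weak ETH of [4], our reductions exclude time $2^{k^{1-\varepsilon}}n^{O(1)}$ on width $2$. They also exclude time $g(w)^{k^{2-\varepsilon}}n^{O(1)}$ for every primitive recursive $g$.

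The idea of the algorithm is as follows. We partition the poset into $w$ chains and describe a strategy of the existential player only by the chains in which she plays. Whether such a description can be realized depends on certain languages closed under subwords. Higman's lemma provides a range of lengths in which these languages have no minimal forbidden word. We use this gap to make the strategy change chains only boundedly often, however long the sentence is.

Reduced forms, and the replacement of universal moves by representatives, are taken from [3]. Fixing a chain for each variable and then choosing extremal elements is the method of [9]. A comparable trade-off, elementary in the sentence but not in the width, was found by Lampis for graphs of bounded pathwidth [11]. Our lower bounds use universal variables to simulate constants, as in [2, 3], and the classical long decreasing sequences of tuples (see [6]).

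## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. Posets are finite and subposets are induced. A poset is *nontrivial* if it has at least two elements. Its *width* is the largest size of an antichain. A poset of width $w$ can be partitioned into $w$ chains in polynomial time (see [9]).

*Conjunctive Positive Logic.* Sentences are in prenex form, with atoms $z\le z'$; an equality counts as two atoms. The size $\|\phi\|$ is the number of symbols of $\phi$. We abbreviate conjunctions by writing, for instance, $y,y'\le z$. In the *Hintikka game*, Abelard assigns the universal variables and Eloise the existential ones, in the order of the prefix. Eloise wins if all atoms hold, and $P\models\phi$ if and only if she has a winning strategy.

*Words.* A *subword* is obtained by deleting letters. A *block* is a maximal run of equal letters. We write $\le_{\rm lex}$ for the lexicographic order. *Higman's lemma* [10] states that in every infinite sequence of words over a finite alphabet, some word is a subword of a later one.

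*Complexity.* Let $A_0(x)=x+1$ and $A_{d+1}(x)=A_d^{x+1}(x)$, where the exponent denotes iteration. The function $d\mapsto A_d(2)$ eventually exceeds every primitive recursive function. We put $\alpha(K)=\min\{d\ge1: A_d(2)\ge K\}$.

*Weak ETH* states that for no $\varepsilon>0$ can 3SAT on $m$ variables be solved in time $O(2^{m^{1-\varepsilon}})$. Equivalently, $m$ may be taken to be the number of variables plus clauses [4, Corollary 2.3].

## 3 Expression Hardness

The *bowtie* is the poset of width $2$ on $\{0,1,2,3\}$ with $0,2<1,3$. Model checking on it is NP-hard [3, 14], and its PSPACE-hardness follows from [2] and [12]. We need a reduction of linear size.

**Proposition 1.** *A quantified 3-CNF formula $\theta$ can be translated in polynomial time into a conjunctive positive sentence of size $O(\|\theta\|)$ that holds in the bowtie if and only if $\theta$ is true.*

*Proof.* A clause without existential variables is a tautology or makes $\theta$ false, so assume that there is none. Assume also that each clause has three literals, possibly repeated.

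The sentence begins with $\forall x_0\dots\forall x_3\exists c_0\dots\exists c_3$ and has the atoms $c_0\le x_0$, $c_2\le x_2$, $x_1\le c_1$, $x_3\le c_3$. It continues with the prefix of $\theta$. An existential Boolean variable becomes $\exists u$, and a universal one becomes $\forall x\exists u$ with the atom $x\le u$. In both cases we add $c_0,c_2\le u$. The positive literal is represented by the pair $(u,c_1)$ and the negative one by $(u,c_3)$.

Let $R(p,p',q,q')$ be $\exists y\,(p,p'\le y\le q,q')$. For minimal $p,p'$ and maximal $q,q'$, it says that $p=p'$ or $q=q'$. For each clause with literals $(u_j,e_j)$, $j\in[3]$, we add
$$\exists v\exists v'\,\big(v,v'\le c_1,c_3\ \wedge\ R(v,c_0,u_1,e_1)\wedge R(v',c_2,u_2,e_2)\wedge R(v,v',u_3,e_3)\big).$$
Suppose that $c_0\ne c_2$ are minimal and that $c_1,c_3$ and all $u_j$ are maximal. Then this formula has a solution with minimal $v,v'$ if and only if $u_j=e_j$ for some $j$.

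If Abelard opens with $x_i=i$, then $c_i=i$, every $u$ is maximal, and $v,v'$ are minimal. He can force either value on a universal Boolean variable. So Eloise wins only if $\theta$ is true.

Conversely, let $\theta$ be true. Eloise chooses $c_0,c_2$ minimal, and $c_1,c_3$ and every $u$ maximal. If $c_0=c_2$, she gives this value to all $v,v',y$. If $c_0\neq c_2$ and $c_1=c_3$, she gives the latter value to all existential Boolean variables. Otherwise she follows her strategy for $\theta$, reading $c_1$ as true. ∎

## 4 Reduced Forms

Let $\preceq$ be the reflexive transitive closure of the relation that the atoms of a sentence define on its variables. Following [3], the sentence is *reduced* if:

1. $\preceq$ is a partial order;
2. distinct universal variables have no common upper bound and no common lower bound;
3. every existential variable comparable with a universal variable $x$ is quantified after $x$.

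The next statement is [3, Proposition 1], with its dependence on the poset made explicit.

**Proposition 2.** *Consider the nontrivial posets that give fixed answers to the questions "is there a top?" and "is there a bottom?". Every conjunctive positive sentence $\phi$ is either false in all of them, or equivalent on all of them to one reduced sentence with at most as many quantifiers as $\phi$.*

*Proof.* Close the atoms under transitivity. If $x\preceq x'$ for distinct universal variables, then $\phi$ is false. Consider a class of variables that are mutually related by $\preceq$. If it contains a universal variable that is not its first quantified member, then $\phi$ is false. Otherwise identify the class with its first member.

Now let an existential variable $y$ lie above two universal variables, or above one that is quantified after $y$. Then $\phi$ implies that any two elements have an upper bound, so $\phi$ is false if there is no top. If there is a top, we delete $y$ and all variables above it: they are existential, and Eloise can assign them the top. Repeating this step and its dual gives a reduced sentence. ∎

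## 5 Single-Exponential Tractability

*Throughout this section, $P$ is partitioned into possibly empty chains $C_1,\dots,C_w$, where $w\geq2$.* Words are over the alphabet $[w]$. The *colour* of $p\in C_c$ is $c$.

### 5.1 Words in the Structure

A sequence $p_1\le\dots\le p_a$ *realizes* the word formed by its colours. Let $W$ be the set of realized words. Let $W^\downarrow(p)$ and $W^\uparrow(p)$ be the sets of words that can be realized using only elements $\le p$ and only elements $\ge p$, respectively. All these languages contain the empty word and are closed under taking subwords and repeating letters. Moreover,
$$p\le q\quad\text{implies}\quad W^\downarrow(p)\,W^\uparrow(q)\subseteq W. \tag{1}$$

Let $u\in W$ be nonempty. The last elements of its realizations lie in one chain, so there is a least one, $\mathrm{lo}(u)$. Dually there is a greatest first element, $\mathrm{hi}(u)$. Neither changes when each block of $u$ is contracted to one letter. For $m\ge1$ put
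$$E_m=\{\mathrm{lo}(u),\mathrm{hi}(u): u\in W,\ 1\le|u|\le m\}.$$

Then $|E_m|\le4w^m$, and $E_1$ contains all minimal and maximal elements of $P$. The element $\mathrm{lo}(uc)$ is the least element of $C_c$ that is $\ge\mathrm{lo}(u)$, and dually for $\mathrm{hi}$. Also $E_m=E_{|P|}$ for $m\ge|P|$. So $E_m$ can be computed in polynomial time.

### 5.2 Words in the Sentence

Let $\phi$ be a reduced sentence with at most $k$ quantifiers. A *position* is a pair $(z,h)$, where $z$ is a variable and $h$ assigns elements of $P$ to the universal variables quantified no later than $z$. Draw an arc from $(z,h)$ to $(z',h')$ if $z\ne z'$, the atom $z\le z'$ occurs in $\phi$, and one of $h,h'$ extends the other.

The arcs generate a partial order $T$ on the positions, and its chains have at most $k$ elements. Let $X\subseteq T$ consist of the positions whose variable is universal. For $x=(z,h)\in X$ write $\bar x=h(z)$. A winning strategy for Eloise is the same thing as an order-preserving map $g\colon T\to P$ with $g(x)=\bar x$ for all $x\in X$.

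**Lemma 1.** *Distinct elements of $X$ have no common upper bound and no common lower bound in $T$.*

*Proof.* Let $(z,h)\in X$ and $(z,h)\le(z',h')$. By condition 2, $z$ is determined by $z'$. By conditions 2 and 3, all other variables on a path between the two positions are quantified after $z$. So every assignment on the path extends $h$, and $h$ is determined by $h'$. Lower bounds are dual. ∎

Let $T^+$ be the set of positions strictly above some element of $X$, and let $T^-=T\setminus(X\cup T^+)$. Then $T^+$ is upward closed and $T^-$ is downward closed.

A *colouring* is a map $\kappa\colon T\setminus X\to[w]$. It gives every chain in $T\setminus X$ a word, read from the bottom up. The colouring is *admissible* if:

- (a) the word of every chain is in $W$;
- (b) for $x\in X$, the word of every chain strictly below $x$ is in $W^\downarrow(\bar x)$, and the word of every chain strictly above $x$ is in $W^\uparrow(\bar x)$.

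**Lemma 2.** *Suppose that under some admissible colouring the word of every chain has at most $m$ blocks. Then Eloise has a winning strategy with all her moves in $E_m$.*

*Proof.* For $t\in T^-$, let $g(t)$ be the greatest of the elements $\mathrm{lo}(u)$, where $u$ ranges over the words of chains with greatest element $t$. These elements all lie in $C_{\kappa(t)}$. For $t\in T^+$, let $g(t)$ be the least of the elements $\mathrm{hi}(v)$, where $v$ ranges over the words of chains with least element $t$. All these values lie in $E_m$. Put $g(x)=\bar x$ on $X$.

Let $t<t'$. Up to duality there are three cases, in each of which $t\in T^-$ and $g(t)=\mathrm{lo}(u)$.

- If $t'\in T^-$, then $\mathrm{lo}(u)\le\mathrm{lo}(u\kappa(t'))\le g(t')$.
- If $t'\in X$, then $\mathrm{lo}(u)\le g(t')$ by (b).
- If $t'\in T^+$ and $g(t')=\mathrm{hi}(v)$, then $uv\in W$ by (a). Any realization of $uv$ shows that $\mathrm{lo}(u)\le\mathrm{hi}(v)$.

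So $g$ is order-preserving. ∎

### 5.3 Recolouring

Let $J$ be a language closed under subwords. An *obstruction* of $J$ is a word outside $J$ all of whose proper subwords are in $J$. We say that $J$ has the *gap* $(i,j]$ if no obstruction has its length in this interval. In that case, a word of length at most $j$ belongs to $J$ whenever all its subwords of length at most $i$ do.

**Lemma 3.** *Let $f$ be a computable function with $f(i)>i$ for all $i$. There is a function $f^\dagger$, computable from $w$ and an algorithm for $f$, with the following property. For every $i_0$, every subword-closed language over $[w]$ has a gap $(i,f(i)]$ with $i_0\le i\le f^\dagger(i_0)$.*

*Proof.* Put $i_{a+1}=f(i_a)$. Call a sequence of words $u_0,u_1,\dots$ *bad* if $i_a<|u_a|\le i_{a+1}$ for all $a$ and no word is a subword of a later one. The finite bad sequences form a finitely branching tree, which has no infinite branch by Higman's lemma. By König's lemma the tree is finite. Hence the maximum length $h$ of a bad sequence can be found by exhaustive search.

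Put $f^\dagger(i_0)=i_h$. If none of the intervals $(i_a,i_{a+1}]$ with $0\le a\le h$ were a gap, then one obstruction from each would form a bad sequence of length $h+1$. ∎

Let $s(j)$ be the number of words of length at most $j$. Define
$$G=s^\dagger,\qquad H(i)=3s(G(i)),\qquad N(w)=\max\{H(i):1\le i\le H^\dagger(1)\}.$$
The function $N$ is computable.

**Lemma 4.** *If $P\models\phi$, then there is an admissible colouring under which the word of every chain has at most $\min\{k,N(w)\}$ blocks.*

*Proof.* Let $g$ be a winning strategy. Colouring $t$ with the colour of $g(t)$ is admissible and gives the bound $k$. It remains to achieve the bound $N(w)$.

Fix $j\ge1$, and let $W_j^\downarrow(p)$ consist of the words in $W^\downarrow(p)$ of length at most $j$. Partition $P$ according to the value of $W_j^\downarrow$, and choose a representative in each class. Let $\kappa_j^\downarrow(p)$ be the colour of the representative $p'$ of $p$. This function has two properties.

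- (A) If $u\in W^\downarrow(p)$ and $|u|<j$, then $u\,\kappa_j^\downarrow(p)\in W^\downarrow(p)$. Indeed, $u\in W^\downarrow(p')$, and appending $p'$ to a realization gives a word in $W_j^\downarrow(p')=W_j^\downarrow(p)$.
- (B) If $p_1\le\dots\le p_a$, then $\kappa_j^\downarrow(p_1)\cdots\kappa_j^\downarrow(p_a)$ has at most $s(j)$ blocks. Indeed, the sets $W_j^\downarrow(p_1)\subseteq\dots\subseteq W_j^\downarrow(p_a)$ are nonempty, so they take at most $s(j)$ values.

Define $\kappa_j^\uparrow$ dually.

By Lemma 3, $W$ has a gap $(i,H(i)]$ with $1\le i\le H^\dagger(1)$. For each $x\in X$, apply Lemma 3 twice more. This gives $j_x,j'_x\in[i,G(i)]$ such that $W^\downarrow(\bar x)$ has the gap $(j_x,s(j_x)]$ and $W^\uparrow(\bar x)$ has the gap $(j'_x,s(j'_x)]$. Put
$$\kappa(t)=\begin{cases}\kappa^\downarrow_{j_x}(g(t))&\text{if }t<x\text{ for some }x\in X,\\ \kappa^\uparrow_{j'_x}(g(t))&\text{if }t>x\text{ for some }x\in X,\\ \kappa^\downarrow_{i}(g(t))&\text{otherwise.}\end{cases}$$
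This is well defined by Lemma 1. We call the subscript used for $t$ the *scale* of $t$. Every scale is at least $i$.

By Lemma 1, a chain in $T\setminus X$ consists of three possibly empty parts: points below a single element of $X$, then points incomparable with all of $X$, then points above a single element of $X$. By (B), its word has at most $3s(G(i))=H(i)\le N(w)$ blocks.

We check admissibility. Induction using (A) gives the following claim, and dually its analogue for $T^+$.

> If $t_1<\dots<t_a$ lie in $T^-$ and all have scale at least $a$, then their word is in $W^\downarrow(g(t_a))$.

For (a), we may keep only one point from each block of the chain, since $W$ is closed under repeating letters. The word then has length at most $H(i)$. Each subword of length at most $i$ comes from a chain in $T^-$ followed by a chain in $T^+$. It lies in $W$ by the claim and (1). The gap of $W$ now shows that the whole word is in $W$.

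For (b), take a chain below $x$ and again keep one point from each block. By (B), its word has length at most $s(j_x)$. By the claim, its subwords of length at most $j_x$ lie in $W^\downarrow(\bar x)$. The gap of $W^\downarrow(\bar x)$ shows that the word does too. Chains above $x$ are dual. ∎

### 5.4 Kernel and Algorithm

Lemma 4 remains true if $N$ is increased. We may therefore assume that $N(w)$ is at least the number of steps needed to compute it. Then $\min\{m,N(w)\}$ is computable in time polynomial in $m$ and $w$, by running this computation for $m$ steps.

**Theorem 1.** *There are a computable function $N$ and a polynomial-time algorithm with the following property. Given a poset $P$ and $k\in\{1,2,\dots,\infty\}$, the algorithm returns a subposet $Q$ that satisfies the same conjunctive positive sentences with at most $k$ quantifiers as $P$. With $w=\max\{2,\mathrm{width}(P)\}$,*
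$$|Q|\le 9w^{1+\min\{k,N(w)\}}.$$

*Proof.* Assume that $P$ is nontrivial. Let $m=\min\{k,N(w)\}$ and $E=E_m$. To compute $E$, we may replace $m$ by $\min\{m,|P|\}$.

Call $p,p'\in P$ *equivalent* if, for all $e\in E$, we have $e\le p\Leftrightarrow e\le p'$ and $p\le e\Leftrightarrow p'\le e$. Let $Q$ contain one element of each class. Each element of $E$ forms a class by itself, so $E\subseteq Q$. Along a chain, each of the $2|E|$ conditions changes at most once. Hence $|Q|\le w(2|E|+1)\le9w^{m+1}$.

The poset $Q$ contains all minimal and maximal elements of $P$. So it is nontrivial, and it has a top or a bottom exactly when $P$ does. By Proposition 2, it suffices to consider a reduced sentence $\phi$.

If $P\models\phi$, then by Lemmas 2 and 4 Eloise wins with moves in $E\subseteq Q$. Hence $Q\models\phi$.

Conversely, let $Q\models\phi$, and partition $Q$ into the chains $C_c\cap Q$. A word $c_1\cdots c_a\in W$ with $a\le m$ is realized by $\mathrm{lo}(c_1)\le\mathrm{lo}(c_1c_2)\le\cdots$, which lies in $E$. The dual statement holds for $\mathrm{hi}$. So the set $E_m$ defined in $Q$ equals $E$, and Lemmas 2 and 4 let Eloise win on $Q$ with moves in $E$.

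On $P$ she uses the same strategy, replacing each move of Abelard by its representative in $Q$. This changes the truth of no atom, because no atom relates two distinct universal variables. ∎

**Corollary 1.** *Whether $P\models\phi$, for a conjunctive positive sentence $\phi$ with $k$ quantifiers, can be decided in time $w^{O(k\cdot\min\{k,N(w)\})}+n^{O(1)}$, where $w=\max\{2,\mathrm{width}(P)\}$ and $n$ is the size of the input.*

*Proof.* Remove repeated atoms, compute $Q$, and evaluate $\phi$ on $Q$ in time $|Q|^k k^{O(1)}$. ∎

**Corollary 2.** *For every fixed $w\ge2$, model checking on posets of width at most $w$ and quantified 3SAT reduce to each other in polynomial time, with linear growth in the size of the sentence or formula. Under Weak ETH, no algorithm for width $2$ runs in time $2^{\|\phi\|^{1-\varepsilon}}n^{O(1)}$ for any $\varepsilon>0$.*

*Proof.* Proposition 1 gives one reduction and the lower bound. For the other reduction, compute $Q$ with $k=\infty$; it has constant size. Encode each variable by a constant number of bits, using a surjection onto $Q$. Each atom becomes a CNF formula of constant size. Split long clauses using new innermost existential variables. ∎

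## 6 Lower Bounds

We first encode Boolean formulas in posets with additional unary predicates, and then remove the predicates. By Theorem 1, unboundedly many predicates cannot be removed within bounded width. We show that removing $K$ of them costs only $O(\alpha(K))$ further chains.

### 6.1 Layered Instances

A *layered poset* is a possibly empty poset $P$ with an order-preserving map $\chi\colon P\to[K]$ and two upward closed sets $S_0,S_1$. The fibres of $\chi$ are its *layers*.

A *layered sentence* is a prenex sentence whose existential variables range over $P$ and whose universal variables range over $\{0,1\}$. Its matrix is a conjunction of *order atoms* $y\le y'$, *layer atoms* $\chi(y)=\gamma$, and atoms $y\in S_\xi$ with $\xi$ universal. We require every existential variable to be *guarded*: it has a layer atom, or the order atoms place it between two variables that have layer atoms.

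We build posets from a list of disjoint posets, called *pieces*. A *link* from a piece to a later piece is a relation $\to$ such that $x'\le x\to y\le y'$ implies $x'\to y'$. The transitive closure of the orders and links is a poset that induces the given order on each piece. A link is *direct* if no other path of links joins its two pieces. In that case $x\le y$ holds between these pieces if and only if $x\to y$.

To *stack* a sequence of pieces with links between consecutive ones, we add the complete link from each piece to every piece at least two steps later. The original links remain direct. An antichain meets at most two pieces of a stack.

For a linearly ordered alphabet $\Sigma$, the *prefix stack* has the pieces $F_j=\Sigma^j$. Two words of $F_j$ are comparable only if they have the same last letter, and are then ordered lexicographically. The links are given by $x\to yc$ if and only if $x\le_{\rm lex}y$. By induction,
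$$\text{if }x_1\le\dots\le x_j\text{ and each }x_i\in F_i\text{ ends in }c_i,\text{ then }c_1\cdots c_j\le_{\rm lex}x_j. \tag{2}$$
The prefixes of $c_1\cdots c_j$ form such a sequence.

Below, a *Boolean formula* is a binary tree with gates $\wedge,\vee$ and with literals at the leaves.

**Lemma 5.** *Let $r\ge2$ and $\beta\ge1$. Let $\theta$ be a Boolean formula of depth at most $r$ with at most $r^2\beta$ variables. In time $2^{O(r\beta)}$ one can construct a layered poset of width at most $3\cdot2^\beta+1$ with $12r$ layers, and a layered sentence of size $O(r)$ that holds in it if and only if $\theta$ is satisfiable.*

*Proof.* Let $\Sigma=\{0,\dots,2^\beta-1\}$ and $\ell=3r$. Split the variables into $r$ groups of size at most $r\beta$, so that a word in $\Sigma^r$ encodes an assignment to a group.

Pad $\theta$ to a complete tree of depth $2r$ whose levels alternate between $\wedge$ and $\vee$, starting with $\wedge$. The leaf $t\in\{0,1\}^{2r}$ carries a literal $\theta_t$ from some group $i(t)$. An assignment satisfies $\theta$ if and only if $\forall t_1\exists t_2\cdots\forall t_{2r-1}\exists t_{2r}\,\theta_t$ holds under it. Let $V\subseteq\Sigma^\ell$ consist of the words $at$ such that $a\in\Sigma^r$, read as an assignment to group $i(t)$, satisfies $\theta_t$.

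Stack the following pieces in the order given.

- The pieces $F_1,\dots,F_\ell$ of the prefix stack, with their links.
- Copies $Z_1,\dots,Z_{2r}$ of $V$. For $i\in[r]$, each of $Z_i$ and $Z_{r+i}$ consists of two mutually incomparable lexicographic chains: the *active* words $at$, which have $i(t)=i$, and the remaining words.
- Pieces $G_j=\Sigma^{\ell+1-j}$ for $j\in[\ell]$. Two words are comparable only if they have the same first letter, and are then ordered lexicographically. The link from $G_j$ to $G_{j+1}$ is given by $cx\to y$ if and only if $x\le_{\rm lex}y$.

The links $F_\ell\to Z_1\to\dots\to Z_{2r}\to G_1$ are all $\le_{\rm lex}$. Add two more families of pieces.

- Antichains $D_j=\Sigma$ for $j\in[\ell]$. Link each word of $F_j$ to its last letter in $D_j$. Link $c\in D_j$ to the words of $G_j$ that begin with $c$, and to $c\in D_{j+1}$.
- Lexicographic chains $Y_i=\Sigma^r$ for $i\in[r]$, with complete links from $Y_i$ to $Y_{i+1}$. Link $at\in Z_i$ to $y\in Y_i$ if $at$ is inactive or $a\le_{\rm lex}y$. Link $y\in Y_i$ to $at\in Z_{r+i}$ if $at$ is inactive or $y\le_{\rm lex}a$.

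Each piece is a layer. The layers come in the order $F$, $D$, $Z_1,\dots,Z_r$, $Y$, $Z_{r+1},\dots,Z_{2r}$, $G$. The width is at most $2|\Sigma|+|\Sigma|+1$.

A path that leaves the stack through $D$ or $Y$ returns at least two pieces later, and indices never decrease inside $D$ or $Y$. Hence all the links listed are direct. For $c\in\{0,1\}$, let $S_c$ be the upward closure of $c\in D_1$. Then $S_c\cap D_j=\{c\}$ for all $j$.

The sentence has one variable for each piece, with the corresponding layer atom. We write $f_j,z_j,g_j,d_j,y_i$ for these variables. There is an order atom for each listed link, except those inside $D$ and inside $Y$. We add the atoms $d_{r+2j-1}\in S_{\xi_j}$ for $j\in[r]$. The prefix is
$$\exists y_1\dots\exists y_r\ \forall\xi_1\exists d_{r+1}\exists d_{r+2}\ \cdots\ \forall\xi_r\exists d_{3r-1}\exists d_{3r},$$
followed by the remaining existential variables.

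Suppose that the matrix is satisfied, and let $c=d_1\cdots d_\ell$. Then $f_j$ ends with $d_j$ and $g_j$ begins with $d_j$. So (2) gives $c\le_{\rm lex}f_\ell$. Similarly, downward induction on $j$ gives $g_j\le_{\rm lex}d_j\cdots d_\ell$. Thus
$$c\le_{\rm lex}f_\ell\le_{\rm lex}z_1\le_{\rm lex}\dots\le_{\rm lex}z_{2r}\le_{\rm lex}g_1\le_{\rm lex}c.$$
Every $z_j$ therefore equals $c$, and $c=at\in V$. For $i=i(t)$, the atoms $z_i\le y_i\le z_{r+i}$ force $y_i=a$. Hence $\theta_t$ is true under $(y_1,\dots,y_r)$, where $t=d_{r+1}\cdots d_{3r}$ and $t_{2j-1}=\xi_j$ for all $j$.

Conversely, given such $y_1,\dots,y_r$ and $t$, put $c=y_{i(t)}t$. The word $c$ with its letters, prefixes, and suffixes satisfies the matrix. The lemma follows. ∎

### 6.2 Rulers

A ruler allows a sentence to define many layers from few. A *$K$-ruler* is a layered poset $R$ together with:

- an empty layer $\sigma$;
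- elements $l_1<\dots<l_K$ in layers before $\sigma$, and $u_1<\dots<u_K$ in layers after $\sigma$, with $l_\gamma<u_\gamma$ for all $\gamma$;
- a set of pairs $(x,y)$ with $x\le y$, called *tests*.

We require that every layer-preserving map $h\colon R\to R$ with $h(x)\le h(y)$ for all tests satisfies $h(l_\gamma)\ge l_\gamma$ and $h(u_\gamma)\le u_\gamma$ for all $\gamma$. The size $\|R\|$ counts elements, tests, and layers. The sets $S_0,S_1$ of a ruler play no role.

**Lemma 6.** *Let $R$ be a $K$-ruler. A layered instance $(P,\psi)$ with $K$ layers can be transformed in polynomial time into an equivalent one with as many layers as $R$. The width grows by at most $\mathrm{width}(R)+1$. If $\psi$ has $a$ layer atoms, then the sentence grows by $O(a+\|R\|)$ symbols, and the new sentence has $|R|+2$ layer atoms.*

*Proof.* Add a new bottom $\bot$ and a new top $\top$ to $P$, and insert the result into $R$ as the layer $\sigma$. Put $l_{\chi(p)}<p<u_{\chi(p)}$ for $p\in P$, and close transitively. Replace $S_0,S_1$ by their upward closures.

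The orders of $P$ and $R$ are unchanged, since a path through $P$ leads from some $l_\gamma$ to some $u_\delta$ with $\gamma\le\delta$. For $p\in P$, we have $l_\gamma\le p$ if and only if $\gamma\le\chi(p)$, and $p\le u_\gamma$ if and only if $\chi(p)\le\gamma$. No element of $R$ is below $\bot$ or above $\top$.

At the front of $\psi$, existentially quantify a variable $\hat x$ for each $x\in R$, with its layer atom, and add an order atom for each test. Also quantify there two variables $g,g'$ with layer $\sigma$. Replace each old atom $\chi(y)=\gamma$ by
$$g\le y\le g'\ \wedge\ \hat l_\gamma\le y\le\hat u_\gamma.$$
The new sentence is guarded.

By the ruler property, these atoms force $y$ into the old layer $\gamma$. The other old variables lie between elements of $P$, and hence in $P$. Conversely, a winning strategy for $\psi$ extends by $\hat x=x$, $g=\bot$, and $g'=\top$. ∎

**Lemma 7.** *For $K\ge2$ one can construct in polynomial time a $K$-ruler of width at most $10$ and size $O(K)$, with $4\lceil\log_2K\rceil+3$ layers.*

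*Proof.* Let $q=\lceil\log_2K\rceil$. Take the prefix stack $F_1,\dots,F_q$ over $\{0,1\}$. Link $F_q$ by $\le_{\rm lex}$ to the lexicographic chain $L=\{0,1\}^q$. The layers are the two chains of each $F_j$, and $L$. The tests are the pairs $(x,xc)$ and the pairs of equal words in $F_q\times L$. By (2), every map $h$ as in the definition satisfies $h(x)\ge x$ on $L$.

Add the empty layer, followed by a dual copy of this construction in which $L$ becomes a chain $U$. Let $l_\gamma$ and $u_\gamma$ be the $\gamma$-th smallest elements of $L$ and $U$. Link $l_\gamma$ to $u_\delta$ for $\gamma\le\delta$. ∎

The next ruler consists of two dual halves. Each half uses its first $s$ levels to supply the bound that identifies the next level of the other half.

**Lemma 8.** *For $K\ge3$ and $d=\alpha(K)$, one can construct in time $K^{O(d)}$ a $K$-ruler of width $O(d)$ with $O(d)$ layers.*

*Proof.* For all $e,x\ge0$ there is a strictly lexicographically decreasing sequence in $\mathbb N^e$, indexed by $x,\dots,A_e(x)-1$, whose term with index $j$ has all entries at most $j$. For $e=0$ it consists of the empty tuple. For $e+1$, concatenate $x+1$ consecutive sequences for $e$, and prefix their terms with $x,x-1,\dots,0$, respectively.

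Taking $e=d$ and $x=2$ and shifting indices, we obtain
$$\tau_3>_{\rm lex}\tau_4>_{\rm lex}\dots>_{\rm lex}\tau_K\quad\text{in }\mathbb N^d,$$
where all entries of $\tau_s$ are less than $s$.

Let $I=\{0,\dots,K\}$. We use the following pieces.

- $M=\{m_s:s\in I\}$, where $m_s<m_{s'}$ if and only if $s'\ge s+2$.
- For $0\le i\le d$, chains $L_i=\{l_{i,s}:s\in I\}$ and $U_i=\{u_{i,s}:s\in I\}$, ordered by $s$.
- For $1\le i\le d$, a piece $T_i=I^i$. We write its elements as $(s,y)$ and call $s$ the *level*. The piece is the stack of its levels. Each level is ordered lexicographically, and $(s,y)\to(s+1,y')$ if and only if $y\le_{\rm lex}y'$.
- The lexicographic chain $O=I^d$.

Take the smallest links containing the pairs
$$m_s\to l_{i,s},\qquad l_{0,s}\to u_{0,s},\qquad l_{i,s}\to(s,y)\to u_{i,s}\quad\text{for }(s,y)\in T_i,$$
the pairs $y\to(0,y)$ from $T_i$ to $T_{i+1}$, and the pairs $y\to y$ from $T_d$ to $O$. Add a dual copy of all these pieces and links, marked with stars. Join the two halves by the smallest links containing $u_{i,s}\to\tau_s^*$ and $\tau_s\to u_{i,s}^*$ for $3\le s\le K$, where $\tau_s$ is regarded as an element of $O$.

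List the pieces as $M$, the $L_i$, $T_1,\dots,T_d$, $O$, the empty layer, the $U_i$, and then the starred pieces in reverse order. Each piece is a layer, except that $M$, the $U_i$, and their duals are cut into four layers according to $\min\{s,3\}$. There are $O(d)$ pieces, each of width at most $2$. All comparable pairs are tests. We put $l_\gamma=l_{0,\gamma}$ and $u_\gamma=u_{0,\gamma}$.

All links are direct. Indeed, each $L_i$ and $U_i$ has one incoming and one outgoing link, and $O$ has one incoming link. A path from $T_i$ through $U_i$ continues only in starred pieces. Consequently:

- the links among $M$, $L_i$, $T_i$, and $U_i$ with a fixed $i$ never decrease $s$;
- $y\le(0,y')$ holds between $T_i$ and $T_{i+1}$ if and only if $y\le_{\rm lex}y'$, and similarly between $T_d$ and $O$;
- for $s\ge3$, we have $u_{i,s'}\le\tau_s^*$ if and only if $s'\le s$.

Let $h$ preserve the order and the layers. We prove the following statements, together with their duals, by induction on $s$.

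1. $h(u_{i,s})\le u_{i,s}$ for all $i$.
2. $h(m_s)=m_s$.
3. $h(l_{i,s})\ge l_{i,s}$ for all $i$.
4. $h$ maps level $s$ of each $T_i$ into itself.

For $s\le2$, statements 1 and 2 hold because these elements form singleton layers. So let $s\ge3$.

We first show that $x\le_{\rm lex}h(x)$ for every $x\in T_i$ whose entries are all less than $s$. We use induction on $i$, and within $T_i$ on the level. Write $x=(j,y)$. By statement 4 for $j<s$, we have $h(x)=(j,y')$ for some $y'$. For $i=1$ there is nothing more to prove. Otherwise $x$ lies above $(j-1,y)$ if $j>0$, and above $y\in T_{i-1}$ if $j=0$. Applying $h$ to this inequality and using the induction hypothesis gives $y\le_{\rm lex}y'$.

The link from $T_d$ to $O$ now gives $h(\tau_s)\ge\tau_s$. Dually, $h(\tau_s^*)\le\tau_s^*$. Hence $h(u_{i,s})\le\tau_s^*$, which proves statement 1.

Next, $h(m_s)$ lies above both $m_{s-2}$ and $m_{s-3}$, so its index is at least $s$. Also $h(m_s)\le h(l_{0,s})\le h(u_{0,s})\le u_{0,s}$, so its index is at most $s$. This proves statement 2.

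For every $s$, statement 3 follows from statement 2 and $m_s\le l_{i,s}$. Statement 4 follows from statements 1 and 3 and $l_{i,s}\le(s,y)\le u_{i,s}$. Finally, statements 1 and 3 for $i=0$ are the ruler property. ∎

### 6.3 Removing the Layers

A constant number of layers can be simulated by universal quantifiers.

**Lemma 9.** *For fixed $K$, a layered instance $(P,\psi)$ with $K$ layers can be transformed in polynomial time into an equivalent pair consisting of a poset of width $O(\mathrm{width}(P)+1)$ and a conjunctive positive sentence of size $O(\|\psi\|+1)$.*

*Proof.* Add a layer $0$ with two incomparable elements $b_0,b_1$, where $b_c$ is below exactly the elements of $S_c$. Then add a top element as layer $K+1$. Call the result $P^+$.

The new poset has minimal elements $p_0,\dots,p_{K+2}$ and maximal elements $q_0,\dots,q_{K+2},e_0,e_1$. For each permutation $\pi$ of the minimal elements and each permutation $\rho$ of the maximal elements, it contains a copy of $P^+$. In this copy, layer $\gamma$ lies above $\pi(p_0),\dots,\pi(p_{\gamma+1})$ and below $\rho(q_\gamma),\dots,\rho(q_{K+2})$. In addition, $b_c<\rho(e_c)$. Different copies are mutually incomparable. The number of copies is constant, which gives the bound on the width.

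The sentence begins with universal variables $x_j,x'_j$ for $0\le j\le K+2$. These are followed by existential variables $\hat p_j,\hat q_j$, with the atoms $\hat p_j\le x_j$ and $x'_j\le\hat q_j$. Next comes an existential variable $g$ with layer $K+1$, and then $\psi$ with the following changes.

- Each Boolean quantifier $\forall\xi$ becomes $\forall\xi\exists t_\xi\exists s_\xi$, with the atoms $\xi,s_\xi\le t_\xi$ and $\chi(s_\xi)=0$.
- Each atom $y\in S_\xi$ becomes $s_\xi\le y$.
- We add $y\le g$ whenever $y$ is an old existential variable or some $s_\xi$.

Finally, every layer atom $\chi(y)=\gamma$, old or new, is replaced by
$$\hat p_0,\dots,\hat p_{\gamma+1}\le y\le\hat q_\gamma,\dots,\hat q_{K+2}. \tag{3}$$

Suppose that Eloise wins the new game. Let Abelard open with $x_j=p_j$ and $x_j'=q_j$, which forces $\hat p_j=p_j$ and $\hat q_j=q_j$. An element satisfying (3) is neither minimal nor maximal, so it lies in a copy. Counting the minimal elements below it and the maximal elements above it shows that its layer is $\gamma$.

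By guardedness and the atoms $y\le g$, all old existential variables and all $s_\xi$ lie in the copy containing $g$. The old variables lie in its part $P$. This copy, say $(\pi,\rho)$, is chosen before any $\xi$ is played. By playing $\xi=\rho(e_c)$, Abelard forces $s_\xi=b_c$. Hence Eloise's strategy yields a winning strategy for $\psi$.

Conversely, let $P\models\psi$. Eloise chooses all $\hat p_j$ minimal and all $\hat q_j$ maximal. List the distinct values among $\hat p_0,\hat p_1,\dots$ in order of first appearance, and do the same for $\hat q_{K+2},\hat q_{K+1},\dots$. This gives permutations $\pi,\rho$ such that, for every $\gamma$, layer $\gamma$ of the copy $(\pi,\rho)$ satisfies (3).

Eloise plays in this copy and takes its top as $g$. She answers $\xi$ with a maximal element $t_\xi\ge\xi$. Every maximal element is above some $b_c$ of the copy, so she can put $s_\xi=b_c$. She then follows her strategy for $\psi$ as if Abelard had played $c$. ∎

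**Proposition 3.** *A layered instance $(P,\psi)$ with $K$ layers can be transformed, in time polynomial in its size and $K$, into an equivalent pair $(P',\phi)$. Here $P'$ is a poset of width $O(\mathrm{width}(P)+\alpha(K))$, and $\phi$ is a conjunctive positive sentence of size $O(\|\psi\|+K)$. Moreover, $P'$ does not depend on $\psi$, and $\phi$ depends only on $\psi$ and $K$.*

*Proof.* Assume $K\ge3$, adding empty layers if necessary. We apply Lemma 6 repeatedly.

First use the ruler of Lemma 7, which leaves $O(\log K)$ layers. Next use the ruler of Lemma 8. It has size $(\log K)^{O(\alpha(K))}=O(K)$ and leaves $O(\alpha(K))$ layers. Then use Lemma 7 as long as more than $23$ layers remain. Each such step decreases the number of layers, so there are $O(\alpha(K))$ steps, each with a ruler of size $O(\alpha(K))$.

The rulers have total size $O(K)$ and total width $O(\alpha(K))$. After each step, the number of layer atoms is at most the size of the last ruler plus two. Hence the sentence grows by $O(\|\psi\|+K)$ in total. Finish with Lemma 9. Every step transforms the poset and the sentence separately. ∎

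### 6.4 Consequences

Lemma 5 and Proposition 3 together give the following reduction.

**Theorem 2.** *There is a constant $c$ with the following property. Let $r\ge2$ and $\beta\ge1$, and let $\theta$ be a Boolean formula of depth at most $r$ with at most $r^2\beta$ variables. In time $2^{O(r\beta)}$ one can construct a poset $P$ of width at most $c(2^\beta+\alpha(r))$ and a conjunctive positive sentence $\phi$ of size at most $cr$, such that $P\models\phi$ if and only if $\theta$ is satisfiable.*

Call a function $\omega$ *regular* if $\omega(k)$ is computable in time polynomial in $k$, and $\omega(k+1)\le\omega(k)^2$ for all large $k$.

**Corollary 3.**

1. *Let $\omega$ be regular, with $\omega(k)\ge4c\,\alpha(k)$ for all large $k$. Suppose that the instances with $\|\phi\|\le k$ and width at most $\omega(k)$ can be decided in time $\omega(k)^{o(k^2)}n^{O(1)}$. Then satisfiability of Boolean formulas with $m$ variables and depth $O(\log m)$ can be decided in time $2^{o(m)}$.*
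2. *Under Weak ETH, no model checking algorithm runs in time $g(w)^{\|\phi\|^{2-\varepsilon}}n^{O(1)}$ with $g$ primitive recursive and $\varepsilon>0$.*

*Proof.* For the first statement, put $r=\lfloor k/c\rfloor$ and $\beta=\lfloor\log_2(\omega(k)/2c)\rfloor$. For large $k$ we have $\beta\ge1$, $\beta=\Theta(\log\omega(k))$, and $c(2^\beta+\alpha(r))\le\omega(k)$.

Given $m$, choose the least $k$ with $r^2\beta\ge m$. By regularity, $r^2\beta=O(m)$ and $\beta\le k^{O(1)}$. So for large $m$ the depth of the formula is at most $r$, and Theorem 2 applies. The reduction takes time $2^{O(m/r)}=2^{o(m)}$, and $\omega(k)^{o(k^2)}=2^{o(m)}$.

For the second statement, assume that $g$ is nondecreasing and $\varepsilon<1$. A 3-CNF formula on $m$ variables can be written with depth $O(\log m)$. Apply Theorem 2 with $\beta=1$ and $r=\lceil\sqrt m\,\rceil$. The width $w$ is $O(\alpha(r))$, so $g(w)\le r$ for large $r$. The algorithm would solve 3SAT in time $2^{O(r^{2-\varepsilon}\log r)}$, contradicting Weak ETH. ∎

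Let $f(w)$ be the least number such that every poset of width at most $w$ satisfies the same conjunctive positive sentences as some poset with at most $f(w)$ elements. This number is finite by Theorem 1.

**Corollary 4.** *There is a constant $c'$ such that $f(c'd)^2\ge A_d(2)$ for all $d\ge1$. Hence neither $f$ nor $N$ is bounded by a primitive recursive function.*

*Proof.* Let $K=A_d(2)$. Regard each $Z\subseteq[K]$ as a layered chain with $\chi(\gamma)=\gamma$ and $S_0=S_1=\emptyset$. The sentences $\exists y\,\chi(y)=\gamma$ distinguish these $2^K$ layered posets. Proposition 3 turns them into $2^K$ posets of width $O(d)$ with pairwise different conjunctive positive theories. Up to isomorphism, there are at most $2^{a^2}$ posets with at most $a$ elements. ∎

## 7 Conclusion

Checking a quantified conjunctive query of size $k$ takes time $2^{O(k)}$ on posets of fixed width, and time $w^{O(k^2)}$ on posets of width $w$, after polynomial-time preprocessing. The first bound can be improved to $2^{o(k)}$ only if the same is possible for quantified 3SAT. The second can be improved to $w^{o(k^2)}$ only if satisfiability of formulas of logarithmic depth has a subexponential algorithm, and this remains so for widths as small as $O(\alpha(k))$.

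We have not determined the exact growth of $f$. It is at least Ackermannian by Corollary 4, while our upper bound comes from two nested applications of Higman's lemma. Closing this gap would also clarify the running time for widths that are unbounded but grow more slowly than $\alpha(k)$.

## References

1. É. Bonnet, E. J. Kim, S. Thomassé, and R. Watrigant. Twin-width I: tractable FO model checking. In *FOCS*, 2020. arXiv:2004.14789.
2. F. Börner, A. Bulatov, H. Chen, P. Jeavons, and A. Krokhin. The complexity of constraint satisfaction games and QCSP. *Inform. Comput.*, 207(9):923–944, 2009.
3. S. Bova, R. Ganian, and S. Szeider. Quantified conjunctive queries on partially ordered sets. In *IPEC*, 2014. arXiv:1408.4263.
4. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
5. J. Dreier, N. Mählmann, and S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.
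6. D. Figueira, S. Figueira, S. Schmitz, and Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. In *LICS*, 2011.
7. M. Frick and M. Grohe. The complexity of first-order and monadic second-order logic revisited. *Ann. Pure Appl. Logic*, 130:3–31, 2004.
8. J. Gajarský, P. Hliněný, D. Lokshtanov, J. Obdržálek, S. Ordyniak, M. S. Ramanujan, and S. Saurabh. FO model checking on posets of bounded width. In *FOCS*, 2015. arXiv:1504.04115.
9. J. Gajarský, P. Hliněný, J. Obdržálek, and S. Ordyniak. Faster existential FO model checking on posets. *Log. Methods Comput. Sci.*, 11(4:8), 2015.
10. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3), 2:326–336, 1952.
11. M. Lampis. First order logic on pathwidth revisited again. arXiv:2210.09899, 2022.
12. I. Larivière, B. Larose, and D. E. Pazmiño Pullas. Surjective polymorphisms of reflexive cycles. arXiv:2206.11390, 2022.
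13. F. Madelaine and B. Martin. Containment, equivalence and coreness from CSP to QCSP and beyond. arXiv:1204.5981, 2012.
14. V. R. Pratt and J. Tiuryn. Satisfiability of inequalities in a poset. *Fund. Inform.*, 28(1–2):165–182, 1996.
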